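# Tails of the Threshold of the Symmetric Perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how unlikely it is that the symmetric binary perceptron runs out of solutions early, or equivalently that a Gaussian matrix has atypically large discrepancy. Altschuler showed that a deviation of $x\log n$ constraints has probability at most $n^{-cx}$, and Sah and Sawhney found the limit law in the critical window. Whether this tail is subgaussian remained open.

We prove that the capacity falls $x$ constraints short of its critical value $\alpha_c n$ with probability $\exp(-\Theta(\min\{x^2,n\log n\}))$, for every $x$ between a constant and $\alpha_cn$. For $1\ll x\le c\sqrt{n\log n}$ we find the exact leading constant. Thus the upper tail of discrepancy is subgaussian up to $\sqrt{n\log n}$ times the width of the critical window, and no further.

## 1. Introduction

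Let $A$ be an $m\times n$ matrix with independent $N(0,1/n)$ entries. Its **discrepancy** is
$$\operatorname{disc}(A)=\min_{\sigma\in\{\pm1\}^n}\|A\sigma\|_\infty .$$
The **symmetric binary perceptron** fixes a margin $K>0$ and receives the rows of $A$ one at a time. Its **capacity** $\alpha_*$ is the largest ratio $m/n$ for which $\operatorname{disc}(A)\le K$.

Both quantities are governed by the number $Z$ of sign vectors with $\|A\sigma\|_\infty\le K$. For a standard normal $\xi$, put
$$p=\mathbb P[|\xi|\le K],\qquad H=\log\mathbb EZ=n\log2+m\log p,\qquad \alpha_c=-\frac{\log 2}{\log p},$$
and let $K_c(\alpha)$ solve $\alpha_c(K_c)=\alpha$. We also need
$$\kappa=1-\mathbb E[\xi^2\mid|\xi|\le K]=\frac{d\log p}{d\log K},\qquad V(K,\alpha)=-\tfrac12\log(1-\alpha\kappa^2).$$
The number $V$ is finite for $\alpha\le\alpha_c$.

Markov's inequality shows that solutions rarely survive much beyond $\alpha_cn$ constraints. The hard direction is to show that they rarely disappear much earlier. The main theorem of Altschuler [Alt] states that, for large fixed $x$,
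$$\mathbb P\Big[\operatorname{disc}(A)>K_c+\frac{x\log n}{n}\Big]\le n^{-cx},$$
and likewise for the capacity. That paper conjectured that $n(\operatorname{disc}(A)-K_c)$ is subgaussian. Sah and Sawhney [SS] disproved the conjecture on the easy side, where the tail is exponential. The published version of [Alt] lists the upper tail as open. We determine it over the whole range.

**Theorem 1.1 (Main result: capacity).** *Fix $K>0$. There are $c,C>0$ such that for $n\ge C$ and $C\le x<\alpha_cn$,*
$$c\min\{x^2,n\log n\}\le-\log\mathbb P[\alpha_*n<\alpha_cn-x]\le C\min\{x^2,n\log n\}.$$
*If $x\to\infty$ and $x\le c\sqrt{n\log n}$, the middle term is $(1+o(1))\dfrac{(\log p)^2x^2}{2V(K,\alpha_c)}$.*

**Theorem 1.2 (Discrepancy).** *Fix $\alpha>0$ and let $m=\alpha n$. There are $c,C>0$ such that for $n\ge C$ and all $x\ge C$,*
$$c\Big(\min\{x^2,n\log n\}+\frac{x^2}n\Big)\le-\log\mathbb P\Big[\operatorname{disc}(A)>K_c+\frac xn\Big]\le C\Big(\min\{x^2,n\log n\}+\frac{x^2}n\Big).$$
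*If $x\to\infty$ and $x\le c\sqrt{n\log n}$, the middle term is $(1+o(1))\dfrac{\alpha^2\kappa^2x^2}{2K_c^2\,V(K_c,\alpha)}$, with $\kappa$ evaluated at $K_c$.*

Both follow from a sharp estimate for the number of solutions.

**Theorem 1.3 (Number of solutions).** *Let $K$ range over a compact subset of $(0,\infty)$. There is $c_*>0$ such that for every $\eta>0$ there is $C_\eta$ with the following property. If $n\ge C_\eta$, $\alpha_cn/2\le m\le\alpha_cn$ and $C_\eta\le y\le\min\{H,c_*\sqrt{n\log n}\}$, then with $V=V(K,m/n)$,*
$$\exp\Big(-(1+\eta)\frac{y^2}{2V}\Big)\le\mathbb P[Z<e^{-y}\,\mathbb EZ]\le\exp\Big(-(1-\eta)\frac{y^2}{2V}\Big).$$

We make three remarks.

1. On the scale treated in [Alt], the bound $n^{-cx}$ improves to $\exp(-\Theta(x^2\log^2n))$.
2. The conjectured subgaussian upper tail holds for $x=O(\sqrt{n\log n})$ and fails for $x\gg\sqrt{n\log n}$. Beyond that point it is cheaper to make a single row unsatisfiable.
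3. We do not determine the leading constant in the regime where the rate is $n\log n$.

### 1.1 Notation

The constants $c,C>0$ may depend on the range of $K$ and may change between lines. The terms $o(1)$ are as $n\to\infty$ with $\eta$ fixed, uniformly in all other parameters. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|$ for the operator norm.

In the proofs we rescale, so that the matrix has standard Gaussian entries and $\sigma$ lies in $\Sigma=\{\pm n^{-1/2}\}^n$. The symbol $\operatorname{avg}$ denotes the uniform average over $\Sigma$ or a power of it. For $\sigma,\tau\in\Sigma$ we put $R=\sigma\cdot\tau$ and $z=\sqrt nR$.

## 2. Previous Works

**The threshold.** Aubin, Perkins and Zdeborová [APZ] introduced the model and applied the second moment method. The sharp threshold is due to Abbe, Li and Sly [ALS] and to Perkins and Xu [PX]. The latter proof and the tail bound of [Alt] add constraints one at a time, following Talagrand [Tal2].

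**Limit laws.** The lognormal limit of $Z/\mathbb EZ$ was found in [ALS]. Sah and Sawhney [SS] computed the law of the capacity up to an additive error $n^{-c}$. The variance in their formula is $V(K,\alpha_c)$, so their theorem gives the Gaussian rate in Theorem 1.1 for $x\le c\sqrt{\log n}$. Recently, Du, Gong, Huang and Li [DGHL] proved a central limit theorem for general even activations, and Altschuler, Ascoli and Perkins [AAP] found the critical window for random integer programs. These results concern typical fluctuations. To our knowledge, the bound of [Alt] was the best available at larger deviations.

**Lower tails of partition functions.** For the Sherrington–Kirkpatrick model at high temperature, Talagrand [Tal1] combined a second moment bound with concentration of measure. That argument uses convexity of the free energy in the disorder. With hard constraints, $\log Z$ is neither convex nor continuous.

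**Tools.** We use Föllmer's drift [Föl], as presented by Lehec [Leh]. Running the disorder as a Brownian motion goes back to Comets and Neveu [CN]. Controlling a covariance matrix through the trace of a power comes from stochastic localization [Eld, LV]. Our treatment of the last few rows adapts the near-independence argument of [SS].

## 3. Preliminaries

### 3.1 Two elementary bounds

**Lemma 3.1.** *Let $1\le m=O(n)$, let $n$ be large and let $s>0$. Then*
$$\mathbb P[\operatorname{disc}(A)>s]\ge e^{-Cn\log n-Cns^2},\qquad\mathbb P[\operatorname{disc}(A)>3\sqrt{\log n}+2s]\le e^{-ns^2/2}.$$

*Proof.* If $A_{11}\in[s+1,s+2]$ and $|A_{1j}|\le1/n$ for $j>1$, then the first row alone forces $\operatorname{disc}(A)>s$. This gives the first bound.

With probability at least $1/2$, three quarters of all sign vectors satisfy $\|A\sigma\|_\infty\le3\sqrt{\log n}$. By Gaussian isoperimetry, with probability at least $1-e^{-ns^2/2}$ we can write $A=A'+B$, where $A'$ has this property and $|B|\le s$. Three quarters of the sign vectors satisfy $|B\sigma|\le2s$, so some vector satisfies both bounds. ∎

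*Proof of Theorems 1.1 and 1.2 from Theorem 1.3.* The event $Z<e^{-H}\mathbb EZ$ is the event $Z=0$. For Theorem 1.1 take $m=\lceil\alpha_cn-x\rceil$, so that $H=(x+O(1))|\log p|$. For Theorem 1.2 take $K=K_c+x/n$, so that $H=(1+o(1))\alpha\kappa x/K_c$ when $x=o(n)$. Theorem 1.3 with $y=H$ then covers $x\le c\sqrt{n\log n}$.

For larger $x$, both probabilities are at most $e^{-cn\log n}$ by monotonicity. The first bound of Lemma 3.1 gives the matching lower bounds. The second gives the term $x^2/n$ once $x\ge Cn\sqrt{\log n}$, and below that range this term is $O(\min\{x^2,n\log n\})$. ∎

From now on $\alpha_cn/2\le m\le\alpha_cn$.

### 3.2 Pairs of solutions

Let $q(r)=\mathbb P[|\xi|,|\xi'|\le K]$ for standard normals with correlation $r$. Let $I(r)=\frac{1+r}2\log(1+r)+\frac{1-r}2\log(1-r)$.

**Lemma 3.2 ([ALS, §4.7], [Alt, §3.2]).** *For every $r_0<1$ there is $c>0$ such that $\alpha_c\log(q(r)/p^2)\le I(r)-cr^2$ for $|r|\le r_0$.*

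The cited works show that $\alpha_c\log q-I$ has a negative second derivative at $0$ and a strict maximum there over $(-1,1)$. The lemma follows, uniformly in $K$, by compactness. Letting $r\to0$ gives $\alpha_c\kappa^2\le1-c$.

With probability of order $\sqrt{1-|r|}$, the variable $\xi$ lies just inside $[-K,K]$ while $\xi'$ lies outside. Hence
$$q(r)\le p\,\big(1-c\sqrt{1-|r|}\big).\tag{3.1}$$

Call a pair **close** if $|R|>r_0$, and **far** otherwise. Write $1-|R|=2d/n$. We fix $r_0\in(1/2,1)$ so near to $1$ that, for close pairs, $\log\binom nd\le d\log(en/d)$ is a sufficiently small multiple of $\sqrt{nd}$. For far pairs, Stirling's formula and Lemma 3.2 give, for $f\ge0$,
$$\operatorname{avg}\big[\mathbf 1_{\rm far}\,(q(R)/p^2)^mf(z)\big]\le Cn^{-1/2}\sum_ze^{-cz^2}f(z).\tag{3.2}$$
The sum runs over a lattice of spacing $2/\sqrt n$.

### 3.3 Smoothing

Put $K'=K-n^{-2}$ and $g=n^{-3}+\mathbf 1_{[-K',K']}$. For $t\in[0,1]$ define
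$$\delta_t=1+n^{-8}-t,\qquad W_t(h)=\mathbb E\,g(h+\sqrt{\delta_t}\,\xi),\qquad v_t=W_t'/W_t .$$
Let $\tilde p=W_0(0)=p+O(n^{-2})$. For $h\in\mathbb R^m$ put $\mathbf W_t(h)=\prod_i(W_t(h_i)/\tilde p)$, and apply $v_t$ coordinatewise.

We have $\delta_t^{j/2}W_t^{(j)}(h)=\mathbb E[g(h+\sqrt{\delta_t}\xi)\mathrm{He}_j(\xi)]$. Hölder's inequality with exponent $\log n$, hypercontractivity and $W_t\ge n^{-3}$ give
$$\delta_t^{j/2}|W_t^{(j)}|\le C(\log n)^{j/2}\sqrt{j!}\;W_t .\tag{3.3}$$
In particular $|v_t'|\le C\log n/\delta_t$. Also $\int_0^1dt/\delta_t\le C\log n$.

For complex $|r|\le1$ let
$$q_t(a,a';r)=\sum_{j\ge0}\frac{(r\delta_t)^j}{j!}W_t^{(j)}(a)W_t^{(j)}(a').$$
Parseval's identity gives $|q_t|\le4$. For real $r$, this function is $\mathbb E[g(a+\sqrt{\delta_t}\xi)g(a'+\sqrt{\delta_t}\xi')]\ge0$, where $\xi,\xi'$ have correlation $r$.

Finally, let $\Theta(r)=\tilde p^{-2}\sum_jr^jW_0^{(j)}(0)^2/j!$. If $a,a'$ are centered Gaussians with variance $t$ and correlation $R$, then $\mathbb E[W_t(a)W_t(a')]=\tilde p^2\Theta(tR)$. The function $\Theta$ is even and increasing in $|r|$, and
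$$1\le\Theta(r)\le(1+Cn^{-2})\frac{q(r)}{p^2},\qquad\Theta(r)=1+\tfrac12\kappa_n^2r^2+O(r^4),\qquad\kappa_n\to\kappa.\tag{3.4}$$

## 4. Second Moment Method

Let $X_t$ be a standard Brownian motion in $\mathbb R^{m\times n}$. Fix $0<a\le1/100$, and put $\varepsilon=n^{-a}$ and $t_0=1-\varepsilon$. For $t\le t_0$ let
$$w_t(\sigma)=\mathbf W_t(X_t\sigma),\qquad\langle f\rangle_t=\operatorname{avg}[w_tf],\qquad\mathcal Z_t=\langle1\rangle_t .$$
These brackets are not normalized. Double brackets denote the product measure on pairs.

We have $\mathbb E[w_t(\sigma)w_t(\tau)]=\Theta(tR)^m$. Since $1-t|R|\ge\max\{\varepsilon,2d/n\}$ and $2^{-n}p^{-m}\le1$, (3.1) shows that close pairs contribute at most $e^{-cn\sqrt\varepsilon}$ to the average of this quantity. With (3.2) we get
$$\mathbb E\langle\!\langle(1+z^4)\mathbf 1_{|z|\ge s}\rangle\!\rangle_t\le Ce^{-cs^2}\qquad(0\le s\le n^{2/5}).\tag{4.1}$$
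As $\Theta\ge1$, this remains true if only some of the rows are used.

**Lemma 4.1 (Small operator norms).** *Let $\varkappa=t_0^2\kappa_n^2m/n$ and $\nu=(1-\varkappa)^{-1}$. There is $a_0>0$, independent of $a$, such that with probability at least $1-n^{-a_0}$ the kernels $z$ and $z^2-\nu$ define operators of norm at most $n^{-a_0}$ on $L^2(\langle\cdot\rangle_{t_0})$. The same holds for the first $i\le m$ rows, with $i$ in place of $m$.*

*Proof.* Let $f(z)$ be either kernel. Put $z_0=\gamma\sqrt{\log n}$ for a small constant $\gamma$, and $\hat f=f\mathbf 1_{|z|\le z_0}$. By (4.1), the expected squared Hilbert–Schmidt norm of $f-\hat f$ is at most $n^{-c\gamma^2}$.

The fourth power of the norm of $\hat f$ is at most
$$\iint\Big(\int\hat f(z_{12})\hat f(z_{23})\,d\sigma^2\Big)^2d\sigma^1d\sigma^3,$$
where all integrals are against $\langle\cdot\rangle_{t_0}$. The part with $|z_{13}|>z_0$ is at most $Cz_0^8\mathcal Z_{t_0}^2\langle\!\langle\mathbf 1_{|z|>z_0}\rangle\!\rangle$. By (4.1) and Markov's inequality for each factor, it is at most $n^{-c}$ with probability $1-n^{-c}$.

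The remaining part is nonnegative, so it suffices to bound its mean,
$$\operatorname{avg}\big[\hat f(z_{12})\hat f(z_{23})\hat f(z_{34})\hat f(z_{41})\mathbf 1_{|z_{13}|\le z_0}\,\Theta_4(Q)^m\big].$$
Here $Q$ is the Gram matrix of the four vectors, and $\Theta_4(Q)=\tilde p^{-4}\mathbb E\prod_{k=1}^4W_{t_0}(\xi_k)$ with $\xi\sim N(0,t_0Q)$.

By Gaussian interpolation, the derivatives of $\Theta_4$ of order $k\le3$ in the off-diagonal entries are $O(\varepsilon^{-k})$. At $Q=I$ the first derivatives and the mixed second derivatives vanish, because $W_{t_0}$ is even. Thus, when all overlaps are at most $n^{-1/5}$,
$$m\log\Theta_4(Q)=\frac\varkappa2\sum_{k<l}z_{kl}^2+O\big(n\varepsilon^{-3}\max|R_{kl}|^3\big).$$
Only $z_{24}$ is unrestricted. We take a large constant $M$, then choose $\gamma$ with $(5+M^2)\gamma^2\le1/10$, and consider three ranges.

1. *$|z_{24}|\le Mz_0$.* The vector $(z_{kl})$ is a normalized sum of independent bounded vectors with identity covariance. Up to the Taylor error, the integrand is a product of six functions of bounded variation. The Berry–Esseen theorem for rectangles replaces the $z_{kl}$ by independent standard normals, with total error at most $n^{-1/4}$. The Gaussian integral is $O(n^{-c\gamma^2})$, since $\mathbb E[f(\xi)e^{\varkappa\xi^2/2}]=0$.
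2. *$Mz_0<|z_{24}|\le n^{3/10}$.* Here $\Theta_4^m\le n^{3\gamma^2}e^{(\varkappa+o(1))z_{24}^2/2}$. By Hoeffding's inequality and $\varkappa\le1-c$, the contribution is at most $n^{4\gamma^2-cM^2\gamma^2}$.
3. *$|z_{24}|>n^{3/10}$.* Interpolating the other five overlaps to zero gives $\Theta_4(Q)\le\Theta(t_0R_{24})+Cz_0/(\varepsilon\sqrt n)$. By (4.1) the contribution is at most $\exp(n^{0.52}-cn^{3/5})$. ∎

**Lemma 4.2 (Entropy).** $\mathbb E[\mathcal Z_{t_0}\log\mathcal Z_{t_0}]\le V/2+o(1)$.

*Proof.* Let $\mathcal Z^{(i)}$ use the first $i$ rows, and write $\mathcal Z^{(i+1)}=\mathcal Z^{(i)}(1+Y_i)$. With $\psi(x)=(1+x)\log(1+x)-x$, the left side equals $\sum_i\mathbb E[\mathcal Z^{(i)}\psi(Y_i)]$.

Condition on the first $i$ rows, and let $[\![\cdot]\!]_i$ be their normalized pair average. Split $Y_i$ into its second Wiener chaos $Y'$ and the remainder $Y''$. By (3.4),
$$\mathbb EY'^2=t_0^2\kappa_n^2[\![z^2]\!]_i/(2n),\qquad\mathbb EY''^2\le C[\![z^4]\!]_i/n^2 .$$
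We have $\psi(x)\le x^2$ on $[-1,\infty)$ and $\psi(x)\sim x^2/2$ at $0$. So for every $\gamma>0$,
$$\psi(Y_i)\le(\tfrac12+\gamma)Y'^2+C_\gamma(Y''^2+Y'^4).$$
Hypercontractivity gives $\mathbb EY'^4\le C[\![z^4]\!]_i/n^2$.

Now bias the first $i$ rows by $\mathcal Z^{(i)}$. Pairs with $|z|>\log n$ contribute $o(1)$ to the mean of $[\![1+z^4]\!]_i$. To see this, use $z^4\le n^2$ when $\mathcal Z^{(i)}<n^{-3}$, and (4.1) otherwise. By Lemma 4.1 and $\mathbb E(\mathcal Z^{(i)})^2\le C$, we have $[\![z^2]\!]_i\le\nu_i+o(1)$ outside an event of biased probability $n^{-c}$, where $\nu_i=(1-t_0^2\kappa_n^2i/n)^{-1}$. Summing over $i$ and letting $\gamma\to0$ gives the bound
$$\frac14\int_0^{m/n}\frac{\kappa^2\,d\alpha}{1-\kappa^2\alpha}+o(1)=\frac V2+o(1).\qquad∎$$

## 5. Upper Bound on the Tail

### 5.1 Sketch

An event of Gaussian measure $e^{-s}$ can be forced by adding to $X$ an adapted drift of energy about $2s$. We therefore show that a drift of energy $S<y^2/V$ cannot always remove the solutions.

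We plant a solution $\sigma$ and cancel the effect of the drift on $X\sigma$ by a Girsanov factor. This has a first-order cost of about $\sqrt{SV}$, which produces the Gaussian rate. It also has a second-order cost of about $S\|\mathsf C\|/n$, where $\mathsf C$ is the covariance of $\sqrt n\,\sigma$ given the data. The usual second moment bound $\|\mathsf C\|\lesssim\sqrt n$ is too weak when $S\gg n$. Moreover, the cancellation reveals information about $\sigma$ and makes $\mathsf C$ grow.

We postpone all cancellation until time $t_0$, so that Lemma 4.1 provides a polynomial gain over $\sqrt n$. After $t_0$, the bound on $\|\mathsf C\|$ deteriorates by a factor of about $e^{CS/n}$. This uses up the gain when $S$ is of order $n\log n$.

### 5.2 Proof of the upper bound in Theorem 1.3

For a drift $u$, write $U_t=\int_0^tu_s\,ds$.

**Proposition 5.1 (Solutions survive a drift).** *There is $c_*\in(0,1)$ such that for each $\eta\in(0,1/10)$ there are $c_\eta,C_\eta>0$ with the following property. Let $n\ge C_\eta$, $C_\eta\le y\le c_*\sqrt{n\log n}$ and $H\ge\max\{y,\log^4n\}$. Let $X$ be a Brownian motion in some filtration, and let $u$ be progressively measurable with*
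$$\int_0^1|u_t|^2dt\le S:=(1-4\eta)^2y^2/V\quad\text{almost surely.}$$
*Then $\mathbb P[Z(X_1+U_1)\ge e^{H-y}]\ge c_\eta$.*

Replace $u$ by its backward moving average over windows of length $n^{-10}$. This does not increase the energy, makes $|u_t|\le n^6$, and moves $U_1$ by at most $n^{-4}$. It therefore suffices to find solutions with margin $K-n^{-3}$ for a drift bounded in this way. Set
$$b=\min\Big\{\frac{a_0}{30},\frac1{2000}\Big\},\qquad\varepsilon=n^{-20b},\qquad\lambda=n^{4b},\qquad\theta_*=yn^{-b}.$$

**The weights.** Each $\sigma$ is *active* from time $t_0$ until it is *retired*, as described below. While it is active, let
$$\varphi^\sharp_t=u_t\sigma,\qquad\varphi^\flat_t=U_{t_0}\sigma/\varepsilon .$$
At all other times both vectors are zero. With $\varphi=\varphi^\sharp+\varphi^\flat$ and $B_t=X_t\sigma$, define
$$h_t=B_t+\int_0^t\varphi,\qquad\theta_t=2\int_0^t\big(|\varphi^\sharp|^2+|\varphi^\flat|^2\big),\qquad\mathcal E_t=\exp\Big(-\int_0^t\varphi\cdot dB-\frac12\int_0^t|\varphi|^2\Big).$$
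We retire $\sigma$ at time $t_0$ if $|U_{t_0}\sigma|^2>\varepsilon yn^{-5b}$. Otherwise we retire it as soon as $\theta_t=\theta_*$ or $\mathcal E_t=e^{(1-\eta)y}$. If $\sigma$ is never retired, then $h_1=(X_1+U_1)\sigma$.

Put $w_t(\sigma)=\mathcal E_t\mathbf W_t(h_t)$, and abbreviate $v_t(h_t)$ to $v$. Itô's formula gives
$$dw=w\,(v-\varphi)\cdot dB,\qquad w_t\le2e^{(1-\eta)y}p^{-m}.\tag{5.1}$$
So $w_t(\sigma)$ is a martingale of mean one. It is even in $\sigma$, and it agrees with the weight of Section 4 for $t\le t_0$.

Let $\mathbb P^*$ be the joint law of $\sigma$ and the paths that has density $w_1(\sigma)$ with respect to the uniform measure times $\mathbb P$. Under $\mathbb P^*$, the process $B^*=B-\int(v-\varphi)\,dt$ is a Brownian motion, and
$$dh=dB^*+v\,dt,\qquad dv_i=v_t'(h_i)\,dB_i^*.\tag{5.2}$$
In particular, the law of $h$ does not depend on $u$.

Let $\omega_t=e^{-\theta_t/\theta_*}\in[1/e,1]$. We extend the brackets to all $t\le1$ by $\langle f\rangle_t=\operatorname{avg}[w_t\omega_tf]$, and define
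$$\mathsf C_t=n\langle\sigma\sigma^T\rangle_t,\qquad M_t^{j,l}=n^{l/2}\operatorname{avg}\big[\omega_t\mathcal E_t\nabla^j\mathbf W_t(h_t)\otimes\sigma^{\otimes(j+2l)}\big].$$
Note that $|M^{0,l}_t|^2=\langle\!\langle z^{2l}\rangle\!\rangle_t$.

**Lemma 5.2 (Second moments under the drift).** *There is a process $\mathcal N_t\ge0$ on $[t_0,1]$ such that $\mathbb E\mathcal N_t\le C$, $\mathbb P[\sup_t\mathcal N_t>x]\le C/x$ for all $x>0$, and*
$$(\lambda\delta_t)^j|M_t^{j,l}|^2\le2\mathcal N_t\qquad(j\le2,\ l\le5).$$

In particular $\mathbb E(\operatorname{avg}w_1)^2\le C$. Hence $\mathbb P^*[E]\le C\,\mathbb P[E]^{1/2}$ for every event $E$ that does not involve $\sigma$.

**Lemma 5.3 (The covariance stays small).** *If $c_*$ is small enough, independently of $\eta$, then with $\mathbb P^*$-probability $1-o(1)$,*
$$\|\mathsf C_{t_0}\|\le n^{1/2-a_0},\qquad\sup_{t_0\le t\le1}\|\mathsf C_t\|\le3n^{1/2-17b/16}.$$

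**Lemma 5.4 (The Girsanov factor stays small).** $\mathbb P^*[\sup_t\mathcal E_t<e^{(1-\eta)y}]\ge c\eta^2$ *for large $n$.*

We first deduce the proposition and the tail bound.

*Proof of Proposition 5.1.* We have $S\le Cy\sqrt{n\log n}$. On the first event of Lemma 5.3, the $\mathbb P^*$-mean of $|U_{t_0}\sigma|^2$ given the past is at most $Sn^{-1/2-a_0}=o(\varepsilon yn^{-5b})$. So $\sigma$ is retired at time $t_0$ with probability $o(1)$.

Let $\vartheta$ be the first time at which the second bound of Lemma 5.3 fails, capped at $1$. Then
$$\mathbb E^*\theta_\vartheta\le CSn^{-1/2-17b/16}+2yn^{-5b}=o(\theta_*).$$
So $\theta$ reaches $\theta_*$ with probability $o(1)$.

By (5.2), the coordinates of $h_1$ have density $W_1/\tilde p$ with respect to the standard normal law. Each exceeds $K-n^{-3}$ in absolute value with probability $O(n^{-3})$.

Call $\sigma$ *good* if it is never retired and $\|h_1\|_\infty\le K-n^{-3}$. With Lemma 5.4 we obtain
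$$\mathbb E\operatorname{avg}[w_1\mathbf 1_{\rm good}]=\mathbb P^*[\sigma\text{ is good}]\ge c\eta^2 .$$
The second moment of this average is bounded. By the Paley–Zygmund inequality, it exceeds $c\eta^2/2$ with probability at least $c_\eta$. Good vectors are solutions, so on this event (5.1) gives $Z\ge c\eta^2e^{H-(1-\eta)y}\ge e^{H-y}$. ∎

*Proof of the upper bound in Theorem 1.3.* **Case 1: $H\ge\log^4n$.** Let $F=\{Z<e^{H-y}\}$ have Gaussian measure $e^{-s}$. By Föllmer's theorem ([Leh, Theorem 2] and its proof), there are a Brownian motion $X$ and an adapted drift $u$ such that
$$X_1+U_1\in F\ \text{ a.s.},\qquad\mathbb E\int_0^1|u|^2=2s,\qquad s=\int_0^1u\cdot dX+\frac12\int_0^1|u|^2\ \text{ a.s.}$$
Suppose that $2s\le(1-\eta)S$. Chebyshev's inequality gives $\mathbb P[\int|u|^2>S]\le4/(\eta^2S)$, which is less than $c_\eta$ for large $y$. Stopping $u$ when its energy reaches $S$ contradicts Proposition 5.1. Thus $s>(1-\eta)S/2$, which is the claim after renaming $\eta$.

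**Case 2: $H<\log^4n$.** Set aside the last $j=\lceil\log^4n/|\log p|\rceil$ rows, and let $H'=H+j|\log p|$. By Case 1, the other rows have at least $e^{H'-(1-\eta)y}$ solutions, except with probability $\exp(-(1-\eta)^3y^2/2V)$.

By (3.1) and (3.2), the expected number of pairs of these solutions with $\tau\ne\pm\sigma$ and $|R|>n^{-1/3}$ is at most $e^{-cn^{1/3}}$. So we may select $\lceil e^{H'-(1-\eta)y}/2\rceil$ solutions whose pairwise overlaps are at most $n^{-1/3}$.

Now add the remaining rows one at a time. Suppose $N$ selected vectors are left before the $i$-th row from the end. Split them into groups of size between $k=\min\{N,\lfloor n^{1/10}\rfloor\}$ and $2k$. The Gram matrix $Q$ of a group satisfies $|Q-I|=o(1)$. The density of $N(0,Q)$ relative to $N(0,I)$ thus has second moment $\det(I-(Q-I)^2)^{-1/2}\le4$. By Cauchy–Schwarz and Hoeffding's inequality, the row keeps a fraction at least $p(1-\frac1{4i^2})$ of every group, except with probability
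$$2(N/k)\exp(-ck/i^4).$$

Since $\prod_i(1-\frac1{4i^2})>\frac12$, we have $e^{\eta y}p^{-i}/4\le N\le e^{3\log^4n}$ as long as no failure has occurred. The failure probabilities sum to at most $C\exp(-ce^{\eta y})+\exp(-n^{1/11})$. This, like $e^{-cn^{1/3}}$, is negligible compared with $e^{-y^2/2V}$. If no failure occurs, then $Z\ge e^{H-(1-\eta)y}/4\ge e^{H-y}$. ∎

### 5.3 Proofs of Lemmas

We begin with estimates for a single pair. Superscripts $1,2$ refer to $\sigma,\tau$.

**Lemma 5.5 (Pairs under the drift).** *Let $t\in[t_0,1]$.*

*(a) Let $(\sigma,\tau)$ be far and let $f:\mathbb R^2\to[0,4]$ be measurable. Let $M\ge p^2/2$ bound the mean of $f$ under the centered Gaussian law with variances $t$ and correlation $R$. Then*
$$\mathbb E\Big[\mathcal E^1_t\mathcal E^2_t\prod_if(h^1_{t,i},h^2_{t,i})\Big]\le M^me^{C|z|\sqrt{\theta_*}}.$$

*(b) $\mathbb E\operatorname{avg}[w_t^1w_t^2\mathbf 1_{|R|>n^{-1/8}}]\le e^{-cn^{3/4}}+e^{-\eta H/3}$.*

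*Proof.* (a) Let $Q$ be the Gram matrix of the pair, and view $\varphi,B,h$ as $m\times2$ arrays. Under the measure with density
$$\mathcal D=\exp\Big(-\int\varphi Q^{-1}\cdot dB-\frac12\int\varphi Q^{-1}\cdot\varphi\Big),$$
the rows of $h$ are independent Brownian motions with covariance $Q$. With $\tilde Q=Q^{-1}-I$ we have $\|\tilde Q\|\le C|R|$ and
$$\mathcal E^1\mathcal E^2/\mathcal D=\exp\Big(\int\varphi\tilde Q\cdot dh-\frac12\int\varphi\tilde Q\cdot\varphi\Big).$$
Under the new measure, this ratio has $L^k$ norm at most $\exp(CkR^2\theta_*+C|R|\theta_*)$. The conjugate norm of $\prod_if$ is at most $M^me^{Cm/k}$. Apply Hölder's inequality with $k=1+\sqrt{n/\theta_*}/|R|$. If $R=0$, the ratio equals one.

(b) Far pairs contribute at most $e^{-cn^{3/4}}$, by (a), (3.2) and $\theta_*\le\sqrt n$. Let $d_0=\eta H/(2\log n)$. By (5.1), close pairs with $d\le d_0$ contribute at most $Cn^{d_0}e^{(1-\eta)y-H}\le Ce^{-\eta H/2}$.

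Consider a close pair with $d>d_0$. By symmetry we may assume $R>0$. For $s\le t$ put
$$F_s(a,a')=\frac12+\frac{q_s(a,a';r_s)}{2W_s(a)},\qquad r_s=\frac{R(t-s)}{\delta_s}.$$
Then $F_t(a,a')=(1+W_t(a'))/2\ge W_t(a')/(1+n^{-3})$. By (3.1) and (3.4), $F_0(0,0)\le1-c\sqrt{d/n}$. We claim that
$$|\partial_{a'}\log F_s|\le C\sqrt{\log n/\delta_s}.\tag{5.3}$$

Write $\delta=\delta_s$, let $\phi$ be the $N(0,\delta)$ density, and set
$$G(x)=\mathbb E\,g\big(a+r_sx+\sqrt{\delta(1-r_s^2)}\,\xi\big).$$
Then $\int G\phi=W_s(a)$, and $\partial_{a'}q_s$ is the difference of two values of $G\phi$. So it suffices to prove $G\phi\le C\sqrt{\log n/\delta}\,W_s(a)$ everywhere. For $|x|>3\sqrt{\delta\log n}$ this follows from $W_s\ge n^{-3}$. Otherwise, move $x$ by up to $c\sqrt{\delta/\log n}$ in the direction that brings $a+r_sx$ toward $0$. On this interval $\phi$ loses at most a constant factor. So does $G$, because it is a nonincreasing function of $|a+r_sx|$ that is bounded below near $0$. Integrating over the interval proves (5.3).

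Under the measure with density $w_1(\sigma)$, each $F_s(h^1_i,h^2_i)$ would be a martingale if there were no drift $\varphi$. The only effect of $\varphi$ is to add the drift $\varphi^2-R\varphi^1$ to $h^2$. By (5.3) and Cauchy–Schwarz, this multiplies the bound on the mean of $\prod_iF_t$ by at most $\exp(C\sqrt{n\theta_*}\log n)$. Hence
$$\mathbb E[w^1_tw^2_t]\le Ce^{(1-\eta)y}p^{-m}\exp\big(-c\sqrt{nd}+C\sqrt{n\theta_*}\log n\big).$$
Since $\theta_*\log^2n=o(d_0)$, the choice of $r_0$ shows that these pairs contribute at most $Ce^{-\eta H}$. ∎

*Proof of Lemma 5.2.* Put $L=\lceil(\theta_*+1)\log^2n\rceil$ and $\beta=2\theta_*^2/n$. Then $\beta=o(1)$ and $L\log n=o(\min\{H,n^{3/4}\})$. Define
$$T^{j,l,k}=n^{(l+k)/2}\operatorname{avg}\big[\omega^{1+k}\mathcal E\,\nabla^j\mathbf W_t(h)\otimes\sigma^{\otimes(j+2l+2k)}\big],$$
$$\mathcal N_t=\sum_{\substack{j+2l+2k\le L\\ l\le5}}\frac{(\lambda\delta_t)^j}{j!}\frac{\beta^k}{k!}\,|T^{j,l,k}|^2 .$$
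As $M^{j,l}=T^{j,l,0}$, the last assertion of the lemma is immediate.

**Step 1: the kernel.** For a pair $(\sigma,\tau)$, consider the power series in $\zeta$
$$\mathcal K(\zeta)=\mathcal E^1\mathcal E^2\omega^1\omega^2\Big(\sum_{l=0}^5(\zeta z)^{2l}\Big)e^{\beta\omega^1\omega^2\zeta^2z^2}\prod_i\frac{q_t(h^1_i,h^2_i;\lambda\zeta R)}{\tilde p^2}.$$
Let $\mathcal K_j$ be its coefficients, and let $\mathcal K_{\le L}=\sum_{j\le L}\mathcal K_j$. Expanding the squared norms shows that $\mathcal N_t=\operatorname{avg}\mathcal K_{\le L}$. Likewise, $\operatorname{avg}\mathcal K_{L+1}$ is the sum of the analogous nonnegative terms of degree $L+1$.

If $|R|>n^{-1/8}$, then (3.3) gives
$$|\mathcal K_j|\le n^{CL}w^1w^2\qquad(j\le L+1).\tag{5.4}$$
If $|R|\le n^{-1/8}$, then $e\lambda|R|<1$. Let $\bar{\mathcal K}$ be the mean of $|\mathcal K(\zeta)|$ over the circle $|\zeta|=e$. Then $\mathcal K(1)\ge0$, and Cauchy's estimate gives $|\mathcal K_j|\le e^{-j}\bar{\mathcal K}$.

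**Step 2: a crude bound on $\bar{\mathcal K}$.** Let
$$\mathcal V(a)=\sum_{j\ge1}\delta_t^jW_t^{(j)}(a)^2/j!=\operatorname{Var}g(a+\sqrt{\delta_t}\xi).$$
We use the inequality $|x+x'|\le x+\operatorname{Re}x'+|x'|^2/(2x)$, valid for $x>0$, on the first two terms of $q_t$. Together with (3.3), it gives
$$|q_t(a,a';r)|\le W_t(a)W_t(a')+\delta_t(\operatorname{Re}r)W_t'(a)W_t'(a')+C|r|^2\log n\,\big(\mathcal V(a)+\mathcal V(a')\big).$$
Let $a,a'$ be Gaussian with variance $t\ge t_0$ and correlation $R$. Then $\mathbb E\mathcal V(a)\le C\sqrt\varepsilon$. Also $|\mathbb EW_t'(a)W_t'(a')|\le C|R|$, because $W_t'$ is odd.

Take $r=\lambda\zeta R$. Since $\lambda\varepsilon+\lambda^2\sqrt\varepsilon\log n=o(1)$, the mean of $|q_t|$ is at most $\tilde p^2\Theta(tR)+o(1)R^2$. Lemma 5.5(a) yields
$$\mathbb E\bar{\mathcal K}\le C(1+z^{10})(q(R)/p^2)^m\exp\big(o(1)z^2+C|z|\sqrt{\theta_*}\big).$$
By (3.2),
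$$\mathbb E\operatorname{avg}[\bar{\mathcal K}\mathbf 1_{|R|\le n^{-1/8}}]\le Ce^{C\theta_*}.\tag{5.5}$$
At time $t_0$ no drift has acted, so the terms in $\theta_*$ are absent. With (5.4) and Lemma 5.5(b), this gives $\mathbb E\mathcal N_{t_0}\le C$.

**Step 3: the drift of $\mathcal N$.** Itô's formula gives
$$d(\mathcal E\nabla^j\mathbf W)=\mathcal E(\nabla^{j+1}\mathbf W-\nabla^j\mathbf W\otimes\varphi)\cdot dB .$$
So the quadratic variation of $T^{j,l,k}$ grows at rate $|T^{j+1,l,k}-\tilde T|^2\le2|T^{j+1,l,k}|^2+2|\tilde T|^2$. Here $\tilde T$ is $T^{j,l,k}$ with an extra factor $\varphi\otimes\sigma$ inside the average.

Since $\lambda\ge2$, the terms $2|T^{j+1,l,k}|^2$ are absorbed by the time derivative of $(\lambda\delta_t)^{j+1}/(j+1)!$, except in degree $L+1$. Including the derivative of $\omega$, the drift of $\mathcal N$ is at most
$$\operatorname{avg}\Big[\frac{2(L+1)}{\lambda\delta_t}\mathcal K_{L+1}+2R\,\varphi^1\!\cdot\varphi^2\,\mathcal K_{\le L}-\frac{\dot\theta^1+\dot\theta^2}{\theta_*}\big(\mathcal K_{\le L}+\beta\omega^1\omega^2z^2\mathcal K_{\le L-2}\big)\Big].$$

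For $|R|\le n^{-1/8}$, replace $\mathcal K_{\le L}$ and $\mathcal K_{\le L-2}$ by $\mathcal K(1)$, and $\mathcal K_{L+1}$ by $0$. As $\dot\theta\le n^{13}$, the error is at most $n^Ce^{-L}\bar{\mathcal K}$. What remains is at most
$$(\dot\theta^1+\dot\theta^2)\Big(\frac{|z|}{\sqrt n}-\frac{1+\beta e^{-2}z^2}{\theta_*}\Big)\mathcal K(1).$$
This is nonpositive by the choice of $\beta$ and the AM–GM inequality. For $|R|>n^{-1/8}$ we use (5.4).

The drift of $\mathcal N$ is therefore bounded by a nonnegative process. By (5.5) and Lemma 5.5(b), the mean of that process is at most
$$n^Ce^{-L+C\theta_*}+n^{CL}\big(e^{-cn^{3/4}}+e^{-\eta H/3}\big)=o(1).$$
The remaining assertions follow from optional stopping. ∎

*Proof of Lemma 5.3.* Let $\mathcal G$ be the event that the conclusion of Lemma 4.1 holds and $\mathcal Z_{t_0}\ge n^{-a_0}$. Then $\mathbb P^*[\mathcal G]=1-o(1)$, and we work on $\mathcal G$. Put
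$$\Phi=\sqrt n\,\sigma\sigma^T,\qquad\bar\Phi=\langle\Phi\rangle_{t_0}/\mathcal Z_{t_0},\qquad\Gamma_t=\big\langle(\Phi-\bar\Phi)\otimes(\Phi-\bar\Phi)\big\rangle_t .$$
The Gram kernels of $n^{1/4}\sigma$ and $\Phi$ are $z$ and $z^2$. On functions of mean zero, $z^2$ and $z^2-\nu$ define the same quadratic form. So Lemma 4.1 gives
$$\|\mathsf C_{t_0}\|\le n^{1/2-a_0},\qquad\|\Gamma_{t_0}\|\le n^{-a_0},\qquad|\bar\Phi|^2\le\nu+1\le C .$$
Stop all processes when $\mathcal N$ exceeds $n^{b/8}$, which happens with probability $o(1)$.

**Step 1: two small martingales.** For $l\le2$ and any $\psi:\Sigma\to\mathbb R^m$, Cauchy–Schwarz gives
$$n^l\big|\langle\psi\otimes\sigma^{\otimes(2l+1)}\rangle\big|^2=n^{-1/2}\langle\!\langle z^{2l+1}\psi^1\!\cdot\psi^2\rangle\!\rangle\le Cn^{-1/2+b/8}\langle|\psi|^2\rangle .$$
Moreover,
$$\mathbb E\int_{t_0}^1|M^{1,l}|^2\le\frac{C\log n}\lambda,\qquad\mathbb E\int\langle|\varphi|^2\rangle\le\theta_*,\qquad\mathbb E\int\langle|\varphi^\flat|^2\rangle\le yn^{-5b}.$$

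The drift of $\Gamma_t$ comes from $\omega$ and is negative semidefinite. By the bounds above, its martingale part has mean squared Euclidean norm at most
$$C\big(n^{-4b}\log n+n^{-1/2+b/8}\theta_*\big)\le n^{-3b/4}.$$
Similarly, the matrix martingale
$$N_t=\int_{t_0}^tn\big\langle\sigma\sigma^T\,(v-\varphi^\flat)\cdot dB\big\rangle$$
satisfies $\mathbb E|N_1|^2\le n^{1-3b}$.

Put $\Lambda=n^{1/2-9b/8}$. By Doob's inequality, outside an event of probability $o(1)$ we have, for all $t$,
$$\|\Gamma_t\|\le n^{-b/4},\qquad\|N_t\|\le\Lambda .$$
We also stop if either bound fails.

**Step 2: the trace potential.** Let $Y_t=\mathsf C_t-N_t+2\Lambda I$, so that $Y_t\succeq\mathsf C_t+\Lambda I$. Then
$$dY=-\sum_{i,k}\Delta_{ik}\,dX_{ik}-\frac{D}{\theta_*}\,dt,\qquad\Delta_{ik}=n\langle\sigma\sigma^T\varphi_i^\sharp\sigma_k\rangle,\qquad D=n\langle\sigma\sigma^T\dot\theta\rangle .$$
For scalar $\psi$ we have $|\langle\psi\Phi\rangle|^2\le2|\bar\Phi|^2\langle\psi\rangle^2+2\|\Gamma\|\langle\psi^2\rangle$. Apply this to $\psi=(f\cdot\sigma)\varphi^\sharp_i$ for a fixed vector $f$, and sum over $i$. With $\mathsf C^\circ=n\langle\sigma\sigma^T\mathbf 1_{\rm active}\rangle\preceq Y$, the result is
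$$\sum_{i,k}\Delta_{ik}^2\preceq\frac Cn\,\mathsf C^\circ u^Tu\,\mathsf C^\circ+\|\Gamma\|D .$$

Let $\ell=\lceil64/b\rceil$. For symmetric $\Delta$ we have $\operatorname{tr}(Y^j\Delta Y^k\Delta)\le\operatorname{tr}(Y^{j+k}\Delta^2)$. Using also $Y\succeq\Lambda I$, the drift of $\operatorname{tr}Y^\ell$ is at most
$$\frac{C\ell^2|u|^2}n\operatorname{tr}Y^\ell+\Big(\frac{\ell^2\|\Gamma\|}{2\Lambda}-\frac\ell{\theta_*}\Big)\operatorname{tr}(Y^{\ell-1}D).$$
The bracket is negative, since $\|\Gamma\|\theta_*/\Lambda\le n^{-b/8}\sqrt{\log n}$.

Thus $\exp(-C\ell^2\int|u|^2/n)\operatorname{tr}Y^\ell$ is a nonnegative supermartingale that starts at no more than $n(3\Lambda)^\ell$. With probability at least $1-1/n$, for all $t$ before stopping,
$$\|\mathsf C_t\|\le\|Y_t\|\le3\Lambda n^{2/\ell}e^{C\ell S/n}.$$
We have $S\le Cc_*^2n\log n$. Choose $c_*$ so that the last factor is at most $n^{b/32}$. Then the right side is at most $3n^{1/2-17b/16}$. Each exceptional event also has $\mathbb P^*$-probability $o(1)$, by Lemma 5.2. ∎

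*Proof of Lemma 5.4.* By the definition of $B^*$,
$$\log\mathcal E_t=-\int_0^t\varphi\cdot dB^*+\frac12\int_0^t|\varphi|^2-\int_0^t\varphi^\sharp\cdot v-\int_0^t\varphi^\flat\cdot v .\tag{5.6}$$
As $\theta_*=o(y)$, the first two terms are $o(y)$ in $\mathbb P^*$-probability, uniformly in $t$.

**Step 1: a variance bound.** Let $\Psi=v\sigma^T$, so that $u\sigma\cdot v=u\cdot\Psi$. For an interval $J$, Cauchy–Schwarz gives
$$\mathbb E^*\Big(\int_J|u\sigma\cdot v|\,dt\Big)^2\le eS\int_J\mathbb E\|\langle\Psi\otimes\Psi\rangle_t\|\,dt .\tag{5.7}$$
The matrix $M^{2,0}$ equals $\langle\Psi\otimes\Psi\rangle$ plus a block-diagonal matrix with blocks $\langle v_t'(h_i)\sigma\sigma^T\rangle$. Hence
$$\|\langle\Psi\otimes\Psi\rangle_t\|\le|M_t^{2,0}|+\frac{C\log n}{n\delta_t}\|\mathsf C_t\| .$$
By (4.1) and Lemma 5.2, $\mathbb E\|\mathsf C_t\|\le\sqrt n\,\mathbb E|M_t^{0,1}|\le C\sqrt n$ for all $t$.

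For $t\le t_0$, Gaussian interpolation gives
$$\mathbb E|M_t^{2,0}|^2=\operatorname{avg}\big[R^2(\Theta^m)''(tR)\big].$$
The integrand is at most $C(z^2+z^4)\Theta(tR)^m$ for $|R|\le1/2$, and at most $n^C\Theta(tR)^m$ otherwise. So this average is bounded, by (4.1). For $t\ge t_0$, Lemma 5.2 gives $\mathbb E|M^{2,0}_t|\le C/(\lambda\delta_t)$.

Thus (5.7) is $O(S)$ for $J=[0,t_0]$ and $o(S)$ for $J=[t_0,1]$. In particular, the third term of (5.6) is $o(y)$ in probability.

**Step 2: the postponed drift.** Let $\Xi=-\int_0^{t_0}u\sigma\cdot v\,dt$. For $t\ge t_0$, integration by parts gives
$$-U_{t_0}\sigma\cdot v_t=\Xi-\int_0^tU_{s\wedge t_0}\sigma\cdot dv_s .$$
For $s\le t_0$ we have $\mathbb E^*|U_s\sigma|^2\le S\,\mathbb E\|\mathsf C_s\|/n\le CS/\sqrt n$. By (5.2) and (3.3), the stochastic integral has second moment at most $CSn^{-1/2}\log^2n/\delta_t$. The average of its absolute value over $[t_0,1]$ therefore has mean at most $C\sqrt S\,n^{-1/4}\varepsilon^{-1/2}\log n=o(y)$. We conclude that
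$$\sup_t\log\mathcal E_t\le\max\{\Xi,0\}+o(y)\quad\text{in }\mathbb P^*\text{-probability}.$$

**Step 3: the main term.** For $t\le t_0$ we have $d\mathcal Z_t=\langle\Psi\rangle_t\cdot dX$. By Cauchy–Schwarz, Itô's formula and Lemma 4.2,
$$\mathbb E^*\Xi=-\mathbb E\int_0^{t_0}u\cdot\langle\Psi\rangle_t\,dt\le\Big(S\,\mathbb E\int_0^{t_0}\frac{|\langle\Psi\rangle_t|^2}{\mathcal Z_t}\,dt\Big)^{1/2}=\big(2S\,\mathbb E[\mathcal Z_{t_0}\log\mathcal Z_{t_0}]\big)^{1/2}\le(1-4\eta+o(1))y .$$
Step 1 gives $\mathbb E^*\Xi^2\le Cy^2$. Cantelli's inequality yields $\mathbb P^*[\Xi\le(1-3\eta)y]\ge c\eta^2$. Together with Step 2, this proves the lemma. ∎

## 6. Lower Bound on the Tail

We perturb the covariance of each row along a polynomial approximation to the covariance of the current solutions.

*Proof of the lower bound in Theorem 1.3.* Fix a small $\gamma>0$ and a large integer $k_0$. Define polynomials, depending on a parameter $\alpha$, by
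$$P_0=1,\qquad P_1=x-\alpha,\qquad P_{k+1}=(x-1-\alpha)P_k-\alpha P_{k-1}.$$
They are orthogonal, with $\int P_k^2=\alpha^k$, for the Marchenko–Pastur law of mean and variance $\alpha$.

Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\mathbb R^n$, and let $J_i=n^{-1}\sum_{k\le i}g_kg_k^T$. With $\alpha=i/n$, put
$$D_i=\sum_{k\le k_0}(-\kappa)^kP_k(J_i)$$
if $i\ge\gamma n$ and $\|J_i\|\le C_0$, where $C_0$ is a large constant. Otherwise put $D_i=0$. Define
$$\nu(\alpha)=\sum_{k\le k_0}(\kappa^2\alpha)^k,\qquad\mathcal I=\int_\gamma^{m/n}\nu(\alpha)\,d\alpha,\qquad\rho=\frac{(1+\gamma)y}{\kappa\mathcal I}.$$
Note that $\kappa^2\mathcal I\to2V$ as $\gamma\to0$ and $k_0\to\infty$. Let $\mathbb Q$ be the law of the matrix with rows $(I+\rho D_i/n)g_{i+1}$, for $0\le i<m$.

**The cost.** By the chain rule and the Marchenko–Pastur theorem,
$$\operatorname{KL}(\mathbb Q\,\|\,\mathbb P)=(1+o(1))\frac{\rho^2}{n^2}\sum_i\mathbb E\operatorname{tr}D_i^2=(1+o(1))\rho^2\mathcal I .\tag{6.1}$$

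**The first moment.** Fix $\sigma\in\Sigma$ and put $\sigma_i=(I+\rho D_i/n)\sigma$. Given the past, row $i+1$ is satisfied with probability
$$\mathbb P\big[|\xi|\le K/|\sigma_i|\big]=p\exp\Big(-\frac{\kappa\rho}n\,\sigma^TD_i\sigma+O\Big(\frac{\rho^2}{n^2}\Big)\Big).$$
Hence
$$\mathbb E_{\mathbb Q}Z=e^H\,\tilde{\mathbb E}\exp\Big(-\frac{\kappa\rho}n\sum_i\sigma^TD_i\sigma+o(\rho)\Big),\tag{6.2}$$
where under $\tilde{\mathbb E}$ each $g_{i+1}$ in turn is conditioned on $|g_{i+1}\cdot\sigma_i|\le K$.

Couple these rows with independent rows conditioned on $|g\cdot\sigma|\le K$. For the constrained coordinate use the quantile coupling, and for the other coordinates project a common Gaussian vector. The two versions of a row differ by at most $C(\rho/n)(1+\chi)$, where $\chi$ is the length of the projection of that vector onto a predictable plane. Outside an event of probability $e^{-cn}$, the two versions of every $J_i$ thus differ by $o(1)$ in operator norm, and both have norm at most $C_0$.

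For the independent rows, apply Householder bidiagonalization starting from $\sigma$, as in [DE]. The first entry is $(\sum_{k\le i}(g_k\cdot\sigma)^2)^{1/2}$. The next entries are independent $\chi$ variables with $n-1,\ i-1,\ n-2,\dots$ degrees of freedom. So, in a basis beginning with $e_1=\sigma$, the top $(k_0+1)\times(k_0+1)$ corner of $J_i$ approximates that of the Jacobi matrix $J$ with
$$\text{diagonal }\big((1-\kappa)\alpha,\ 1+\alpha,\ 1+\alpha,\dots\big),\qquad\text{off-diagonal }\big(\sqrt{(1-\kappa)\alpha},\ \sqrt\alpha,\ \sqrt\alpha,\dots\big).$$
For any fixed tolerance, this holds for all $i\ge\gamma n$ outside an event of exponentially small probability.

Induction on $k$ in the three-term recurrence gives
$$P_k(J)e_1=-\kappa\alpha\,P_{k-1}(J)e_1+\sqrt{1-\kappa}\;\alpha^{k/2}e_{k+1}\qquad(k\ge1).$$
So $e_1^TP_k(J)e_1=(-\kappa\alpha)^k$, and $\sigma^TD_i\sigma$ is within any fixed tolerance of $\nu(i/n)$. On the exceptional event, the exponent in (6.2) is $O(\rho)=o(n)$. Therefore
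$$\mathbb E_{\mathbb Q}Z\le e^{H-(1+\gamma/2)y}$$
for large $n$.

**Conclusion.** Let $F=\{Z<e^{H-y}\}$. Markov's inequality gives $\mathbb Q[F]\ge1-\gamma$ for large $y$. The entropy inequality and (6.1) give
$$(1-\gamma)\log\frac1{\mathbb P[F]}\le\operatorname{KL}(\mathbb Q\,\|\,\mathbb P)+\log2=(1+o(1))\frac{(1+\gamma)^2y^2}{\kappa^2\mathcal I}+\log2 .$$
Choosing $\gamma$ small, $k_0$ large and then $C_\eta$ large completes the proof. ∎
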